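\documentclass{amsart}

\usepackage{amsmath,amssymb}

\title{A Finite Injury Look at the Feiner Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}

\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\tleq}{\leq_{\mathrm T}}
\newcommand{\tless}{<_{\mathrm T}}
\newcommand{\tequiv}{\equiv_{\mathrm T}}
\newcommand{\w}{\omega}
\newcommand{\zero}[1]{\emptyset^{(#1)}}

\begin{document}


\begin{abstract}
A set $A$ is \emph{low for $\Sigma$-Feiner} if any uniform sequence of
questions, the $n$th of which is $\Sigma^0_n(A)$, can be replaced by a
uniform sequence of $\Sigma^0_n$ questions with the same answers.
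Hirschfeldt, Kach, and Montalb\'an used the Sacks Jump Theorem to show
that a c.e.\ set of intermediate degree can have this property. We give
a short, self-contained proof with no infinite injury. It needs only the
Recursion Theorem and a form of the textbook construction of a low
noncomputable c.e.\ set. Their theorems on sets that are high or
intermediate for the Feiner hierarchy follow by changing one parameter.
\end{abstract}

\maketitle

\section{Introduction}
\label{secIntro}

In~\cite{Fein1970}, Feiner built a c.e.\ Boolean algebra with no
computable copy by coding a set whose membership questions need more and
more jumps to answer. Hirschfeldt, Kach, and Montalb\'an~\cite{HKM}
relativized the resulting hierarchy and used it to classify the
\emph{intermediate} degrees, those that are neither low$_n$ nor high$_n$
for any $n$. We recall their definitions.

\begin{defn}
Let $X \subseteq \w$ and $a,b \in \w$ with $b \geq 1$. A set $S$ belongs
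to $\Sigma^0_{(bn+a)}(X)$ if there is an index $e$ such that, for all $n$,
\[
   n \in S \iff n \in W_e^{X^{(bn+a-1)}}
\]
(reading $X^{(-1)}$ as $X$). It belongs to $\Pi^0_{(bn+a)}(X)$ if its
complement belongs to $\Sigma^0_{(bn+a)}(X)$, and to
$\Delta^0_{(bn+a)}(X)$ if it belongs to both classes.
\end{defn}

For such a class $\Gamma$, a set $X$ is \emph{low for $\Gamma$} if
$\Gamma(X) \subseteq \Gamma(\emptyset)$, \emph{high for $\Gamma$} if
$\Gamma(\emptyset') \subseteq \Gamma(X)$, and \emph{intermediate for
$\Gamma$} if neither holds. We call $X$ \emph{low for $\Sigma$-Feiner}
if it is low for $\Sigma^0_{(bn+a)}$ for all $a$ and $b$, and likewise
with ``high'' or ``intermediate'' in place of ``low'', or $\Delta$ in
place of $\Sigma$. Requiring all $a$ and $b$ gives the strongest reading
of these terms (see Remark~\ref{rmkParameters}). By taking complements,
lowness and highness for $\Sigma$-Feiner imply the corresponding
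properties for $\Delta$-Feiner.

\subsection*{Our Results}

We give a new proof of the main theorem of~\cite{HKM}, which is
Theorem~3.4 there and Theorem~\ref{thmLow} here: \emph{some c.e.\ set of
intermediate degree is low for $\Sigma$-Feiner}. The proof consists of
Section~\ref{secBasic}, Proposition~\ref{propLadder}, and one further
paragraph. We then reprove the two companion results
\cite[Theorems~3.5 and~3.6]{HKM} with no additional construction.

The idea is to climb the jump hierarchy in half steps. We build
\[
   \emptyset = X_0 \tless X_1 \tless X_2 \tless \cdots
   \qquad\text{with}\qquad X_{m+2} \tequiv X_m',
\]
each set c.e.\ in the one before. Then $A=X_1$ has intermediate degree.
The step from $X_m$ to $X_{m+1}$ is a finite injury construction, in
which we may put finitely many lowness requirements ahead of all the
positive ones. Doing so at the even steps makes $A$ low for
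$\Sigma$-Feiner, and doing so at the odd steps makes it high for
$\Sigma$-Feiner.

\subsection*{Relation to Earlier Work}

Intermediate c.e.\ degrees were found by Lachlan~\cite{Lach1965} and
Martin~\cite{Mart1966}. Sacks~\cite{Sack1967} obtained one by applying
the Recursion Theorem to his Jump Theorem. The proofs in~\cite{HKM}
start from Sacks's argument. They take the infinite injury proof of the
Jump Theorem, extract uniformity properties from it
\cite[Remark~3.2]{HKM}, and modify the operator it produces in a
different way for each of the three theorems. From~\cite{HKM} we keep
the ideas of protecting about $n$ computations at the $n$th jump, of
chaining uniform reductions, and of treating different jumps differently
to get an intermediate example.

Half steps are due to Jockusch and Shore~\cite{JoSh1983}. They proved by
finite injury that for each $e$ there is a noncomputable c.e.\ set $B$
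with $B \oplus W_e^B \tequiv \emptyset'$, and used this pseudojump
inversion in place of the Jump Theorem to populate the high/low
hierarchy. That a fixed point of their construction yields an
intermediate degree is also well known. Lemma~\ref{lemInvert} is a
refinement of their theorem, which we prove in full. Our proof has no
coding requirements, because the diagonalization witnesses already code
the halting problem. Automatic coding of this kind is a familiar
phenomenon; see Soare's analysis~\cite{Soar1972} of the
Friedberg--Muchnik construction.

What we add is the observation that the Feiner requirements fit inside
pseudojump inversion as a mere shift of priorities. The shift costs some
uniformity, but when it is made only at alternate half steps, the loss
falls on reductions that the proof does not need to be uniform.

\subsection*{Notation}

We mostly follow~\cite{Soar1987}. The set $W_e^X$ is the domain of
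$\Phi_e^X$, and $W^X_{e,s}$ is the set of inputs on which $\Phi_e^X$
halts within $s$ steps. The use of a halting computation is the least
number exceeding all its oracle queries. Our pairing function satisfies
$\langle k,y\rangle \geq y$, and the $k$th column of a set consists of
its elements of the form $\langle k,y \rangle$. We write
\[
   J_e(X) = X \oplus W_e^X
   \qquad\text{and}\qquad
   Q_n(X) = \{ i<n : n \in W_i^X \}.
\]
Thus $Q_n(X)$ is finite and $Q_0(X)=\emptyset$.

A family of reductions or enumerations is \emph{uniform} if indices for
them can be computed from the numerical parameters. We use freely that
an index for $X \tleq Z$ effectively yields one for $X' \tleq Z'$. By the
Recursion Theorem we mean its usual relativized form: for each total
computable $f$ there is a $j$ such that $W_j^Y=W_{f(j)}^Y$ for all $Y$.

\section{Parameters and Pseudojump Inversion}
\label{secBasic}

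We first dispose of the parameters $a$ and $b$. Abbreviate
$\Sigma^0_{(n+1)}(X)$ and $\Delta^0_{(n+1)}(X)$ to $\Sigma(X)$ and
$\Delta(X)$. These are the classes in which the question about $n$ is
put to the oracle $X^{(n)}$. All our classes are closed under finite
changes.

\begin{lemma}
\label{lemParameters}
Fix $a$ and $b \geq 1$, and let $S^*=\{bn+a-1 : n \in S,\ n \geq 1\}$.
Then $S \in \Sigma^0_{(bn+a)}(X)$ if and only if $S^* \in \Sigma(X)$, and
likewise for $\Delta$. Hence $A$ is low for $\Sigma$-Feiner if
$\Sigma(A) \subseteq \Sigma(\emptyset)$, and high for $\Sigma$-Feiner if
$\Sigma(\emptyset') \subseteq \Sigma(A)$.
\end{lemma}

\begin{proof}
For $n \geq 1$, the map $n \mapsto bn+a-1$ is a computable injection with
computable range, and the questions ``$n \in S$'' and
``$bn+a-1 \in S^*$'' are allowed the same oracle.
\end{proof}

The next lemma is the only priority argument in the paper.

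\begin{lemma}
\label{lemInvert}
There is a total computable function $p$ such that for all $e$, $n$, and
$Y$, the set $B=J_{p(e,n)}(Y)$ has the following properties.
\begin{itemize}
\item[(a)] $Y \tless B$.
\item[(b)] $Y' \tequiv J_e(B) \oplus Q_n(B)$.
\item[(c)] $Q_n(B)$ is c.e.\ in $Y$.
\end{itemize}
Indices for \textup{(b)} and \textup{(c)} can be computed from $e$ and
$n$, independently of $Y$.
\end{lemma}

\begin{proof}
List the computations to be preserved by setting $\Psi^X(i)=\Phi_i^X(n)$
for $i<n$, and $\Psi^X(n+i)=\Phi_e^X(i)$ for all $i$. The domain of
$\Psi^X$ is then $Q_n(X)$ followed by a shifted copy of $W_e^X$.

With oracle $Y$ we enumerate a set $V=\bigcup_s V_s$, starting from
$V_0=\emptyset$. At stage $s$, let $u(i,s)$ be the use of
$\Psi^{Y \oplus V_s}(i)$ if this computation halts within $s$ steps, and
$0$ otherwise. Define the $k$th witness and the next approximation by
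\begin{align*}
  x(k,s) &= \Bigl\langle k, \sum_{i<n+k} u(i,s) \Bigr\rangle, \\
  V_{s+1} &= V_s \cup
      \{ x(k,s) : k \leq s \text{ and } x(k,s) \in W^Y_{k,s} \}.
\end{align*}
Let $p(e,n)$ be an index for this procedure, so that $B=Y \oplus V$.

Call a stage $s$ \emph{$k$-stable} if $V \setminus V_s$ has no element in
a column $j<k$. Stage $0$ is $0$-stable. Suppose that $s$ is $k$-stable
and $i<n+k$. A number entering $V$ at a stage $t \geq s$ has the form
$x(j,t)$ with $j \geq k$, so it is at least $u(i,t)$. Thus a computation
of $\Psi(i)$ seen at such a stage is never injured, and
\begin{equation}
\label{eqnPreserve}
  \Psi^B(i) \text{ halts} \iff
  (\exists t \geq s)\,
  [\,\Psi^{Y \oplus V_t}(i) \text{ halts within $t$ steps}\,].
\end{equation}
Moreover, $u(i,t)$ settles on the use $u(i)$ of $\Psi^B(i)$, taken to be
$0$ in case of divergence. So $x(k,t)$ settles on
$x(k)=\langle k,\sum_{i<n+k}u(i)\rangle$. The $k$th column of $V$ is
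therefore finite, and there is a $(k+1)$-stable stage. By induction,
these conclusions hold for every $k$. Since only elements of $W_k^Y$
enter the $k$th column, and $x(k,t)=x(k)$ for large $t$, we have
\begin{equation}
\label{eqnWitness}
   x(k) \in V \iff x(k) \in W_k^Y.
\end{equation}

By (\ref{eqnWitness}), no $W_k^Y$ is the complement of $V$, which gives
(a). Taking $k=s=0$ in (\ref{eqnPreserve}) gives (c).

For (b), note that $Y'$ computes $B$. Given $i$, it can also find an
$(i+1)$-stable stage, since stability is $\Pi^0_1(Y)$, and then decide
the right side of (\ref{eqnPreserve}). So $Y'$ computes
$J_e(B) \oplus Q_n(B)$. Conversely, $J_e(B) \oplus Q_n(B)$ computes $B$
and the domain of $\Psi^B$, hence the functions $i \mapsto u(i)$ and
$k \mapsto x(k)$. Let $h$ be a computable function such that, for all
$Y$, the set $W^Y_{h(z)}$ is $\w$ if $z \in Y'$ and is empty otherwise.
By (\ref{eqnWitness}), $z \in Y'$ if and only if $x(h(z)) \in V$. All of
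these procedures are given effectively by $e$ and $n$.
\end{proof}

\section{The Intermediate Turing Degrees}
\label{secTuring}

We now stack copies of Lemma~\ref{lemInvert}, each inverting the next. A
function $d$ specifies how many computations are protected outright at
each step.

\begin{prop}
\label{propLadder}
Let $d : \w \to \w$ be computable. There are sets
$X_0=\emptyset,X_1,X_2,\dots$ such that $A=X_1$ is a c.e.\ set of
intermediate degree and, writing $F_m=Q_{d(m)}(X_{m+1})$, the following
hold uniformly in $m$ and $n$.
\begin{itemize}
\item[(a)] $X_m' \tequiv X_{m+2} \oplus F_m$.
\item[(b)] $F_{2n}$ is c.e.\ in $\zero{n}$, and $F_{2n+1}$ is c.e.\ in
$A^{(n)}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $c$ be computable with
$W^Y_{c(j,m)}=\{y : \langle m,y\rangle \in W_j^Y\}$. By the Recursion
Theorem, there is a $j$ such that, for all $Y$,
\[
   W_j^Y = \{ \langle m,y \rangle : y \in W^Y_{p(c(j,m+1),\,d(m))} \}.
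\]
Put $e_m=c(j,m)$, so that $J_{e_m}$ and $J_{p(e_{m+1},d(m))}$ are the
same operator. Let $X_0=\emptyset$ and $X_{m+1}=J_{e_m}(X_m)$. Then
$A=X_1$ is c.e.

Apply Lemma~\ref{lemInvert} with $Y=X_m$, $e=e_{m+1}$, and $n=d(m)$.
Here $B=X_{m+1}$ and $J_e(B)=X_{m+2}$. So (a) holds, $X_m \tless X_{m+1}$,
and $F_m$ is uniformly c.e.\ in $X_m$. Iterating $X_{m+2} \tleq X_m'$
gives $X_{2n} \tleq \zero{n}$ and $X_{2n+1} \tleq A^{(n)}$ uniformly,
which proves (b). Finally, each $F_m$ is finite, so
$X_m' \tequiv X_{m+2}$, though perhaps not uniformly. Hence for each $n$,
\[
  \zero{n} \tequiv X_{2n} \tless X_{2n+1} \tequiv A^{(n)}
  \tless X_{2n+2} \tequiv \zero{n+1},
\]
and $A$ has intermediate degree.
\end{proof}

Protecting computations at the even steps gives the main theorem.

\begin{thm}[Hirschfeldt, Kach, and Montalb\'an~\cite{HKM}]
\label{thmLow}
Some c.e.\ set of intermediate degree is low for $\Sigma$-Feiner, and
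hence for $\Delta$-Feiner.
\end{thm}

\begin{proof}
Apply Proposition~\ref{propLadder} with $d(2n)=n$ and $d(2n+1)=0$. Since
$F_{2n+1}=\emptyset$, part (a) gives $X_{2n+1}' \tleq X_{2n+3}$
uniformly, and hence $A^{(n)} \tleq X_{2n+1}$ uniformly. So for each
$S \in \Sigma(A)$ there is a single index $i$ such that, for all $n>i$,
\[
   n \in S \iff n \in W_i^{X_{2n+1}} \iff i \in F_{2n}.
\]
By part (b), $S \in \Sigma(\emptyset)$. Now apply
Lemma~\ref{lemParameters}.
\end{proof}

Protecting them at the odd steps gives its mirror image.

\begin{thm}[Hirschfeldt, Kach, and Montalb\'an~\cite{HKM}]
\label{thmHigh}
Some c.e.\ set of intermediate degree is high for $\Sigma$-Feiner, and
hence for $\Delta$-Feiner.
\end{thm}

\begin{proof}
Apply Proposition~\ref{propLadder} with $d(2n)=0$ and $d(2n+1)=n$. Now
$F_{2n}=\emptyset$, so part (a) gives $\zero{n+1} \tleq X_{2n+2}$
uniformly. So for each $S \in \Sigma(\emptyset')$ there is an $i$ such
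that, for all $n>i$,
\[
   n \in S \iff n \in W_i^{X_{2n+2}} \iff i \in F_{2n+1}.
\]
By part (b), $S \in \Sigma(A)$. Again apply Lemma~\ref{lemParameters}.
\end{proof}

For the last of the three theorems, we make $A$ low at some jumps and
high at others.

\begin{prop}
\label{propMix}
Let $L$ and $H$ be computable sets such that $n,n+1 \notin L$ whenever
$n \in H$. There is a c.e.\ set $A$ such that every subset of $L$ in
$\Sigma(A)$ is in $\Sigma(\emptyset)$, and every subset of $H$ in
$\Sigma(\emptyset')$ is in $\Sigma(A)$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{propLadder} with $d(2n)=n$ for $n \in L$, with
$d(2n+1)=n$ for $n \in H$, and with $d(m)=0$ otherwise. The oracle
$X_{m+2}'$ can uniformly list the finite set $F_m$ in full, since it
computes $X_{m+1}'$. By (a), it can then find an index for
$X_m' \tleq X_{m+2}$. Hence $X_m'' \tleq X_{m+2}'$ uniformly, and by
induction
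\[
   \zero{n+1} \tleq X_{2n}' \qquad\text{and}\qquad
   A^{(n+1)} \tleq X_{2n+1}'
\]
uniformly. If $0<n \in L$, then $F_{2n-1}=\emptyset$, so
$A^{(n)} \tleq X_{2n-1}' \tleq X_{2n+1}$. If $n \in H$, then
$F_{2n}=\emptyset$, so $\zero{n+1} \tleq X_{2n}' \tleq X_{2n+2}$. Both
reductions are uniform in such $n$. Thus the displayed equivalences in
the proofs of Theorems~\ref{thmLow} and~\ref{thmHigh} hold for almost all
$n \in L$ and almost all $n \in H$, respectively, and (b) finishes the
proof as before.
\end{proof}

\begin{thm}[Hirschfeldt, Kach, and Montalb\'an~\cite{HKM}]
\label{thmIntermediate}
Some c.e.\ set is intermediate for both $\Delta$-Feiner and
$\Sigma$-Feiner.
\end{thm}

\begin{proof}
Put each nonsquare $n$ into $L$ if $\lfloor \sqrt{n} \rfloor$ is even,
and into $H$ otherwise. Let $A$ be given by Proposition~\ref{propMix}.
Fix $a$ and $b$, and let $P=\{bn+a-1 : n \geq 1\}$. Both $L$ and $H$
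contain arbitrarily long intervals, so $P \cap L$ and $P \cap H$ are
infinite.

For an infinite computable set $R=\{r_0<r_1<\cdots\}$, the diagonal set
\[
   D_R=\{ r_i : r_i \notin W_i^{\zero{r_i}} \}
\]
is in $\Delta(\emptyset') \setminus \Sigma(\emptyset)$. By the choice of
$A$, it follows that
$D_{P \cap L} \in \Delta(\emptyset') \setminus \Sigma(A)$. Also,
$D_{P \cap H}$ and $H \setminus D_{P \cap H}$ are both in $\Sigma(A)$, so
$D_{P \cap H} \in \Delta(A) \setminus \Sigma(\emptyset)$. Every subset of
$P$ has the form $S^*$, so by Lemma~\ref{lemParameters}, $A$ is neither
high nor low for either $\Delta^0_{(bn+a)}$ or $\Sigma^0_{(bn+a)}$.
\end{proof}

We close by explaining why we have treated all values of $a$ and $b$
directly.

\begin{rmk}
\label{rmkParameters}
Proposition~2.4 of~\cite{HKM} asserts that lowness for one pair $a,b$
implies lowness for all pairs. This can fail when the given pair has
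$b>1$. (The translation used for Lemma~2.1 there changes $a$ only by
multiples of $b$.) Indeed, take $L=\{3n : n \in \w\}$ and
$H=\{3n+1 : n \in \w\}$ in Proposition~\ref{propMix}. By
Lemma~\ref{lemParameters}, the resulting set is low for
$\Sigma^0_{(3n+1)}$ and $\Delta^0_{(3n+1)}$, while $D_H$ shows that it is
low for neither $\Sigma^0_{(3n+2)}$ nor $\Delta^0_{(3n+2)}$. The three
existence theorems are unaffected, as we have proved them for all pairs
at once. The same goes for the Boolean algebra of intermediate c.e.\
degree with no computable copy in~\cite{HKM}, which calls for an
intermediate c.e.\ set that is not low for $\Pi^0_{(2n+4)}$.
\end{rmk}

\end{document}
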